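\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}

\title{Approximating equilibria of splittable routing games\\ in series-parallel networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines how well an equilibrium can be approximated in polynomial time when coalitions of arbitrary sizes, and possibly nonatomic individuals, route splittable flow through a two-terminal series-parallel network. For convex costs of bounded curvature, there is a polynomial-time approximation scheme. This covers polynomials of any fixed degree with nonnegative coefficients. The scheme is fully polynomial if the number of coalitions is fixed. Otherwise, no fully polynomial scheme exists for costs of bounded curvature unless PPAD is solvable in polynomial time, even though all the players have the same origin, destination and cost functions. Both results come from the fact that a larger coalition sends more flow on every arc.
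\end{abstract}

\section{Introduction}\label{s1}
The subject of this paper is the computation of equilibria in routing games whose players control nonnegligible amounts of splittable flow. Such players are called atomic splittable players, or coalitions. We study the case of nonlinear costs and unequal sizes in series-parallel networks.

We begin with the earlier work on this problem and on the ideas used here.

Cominetti, Correa and Stier-Moses \cite{CCS} showed that an equilibrium solves a convex program if the costs are affine or the players are identical. Huang \cite{Hu} gave a combinatorial algorithm for affine costs in a class of networks containing the series-parallel ones.

Bhaskar and Lolakapuri \cite{BL} treated convex costs on parallel arcs, in time exponential in either the number of players or the number of arcs. They pointed to series-parallel networks as a class to which their structural results might extend. Harks and Timmermans \cite{HT} obtained a pseudo-polynomial algorithm for parallel arcs and, more generally, for polymatroids. Recently, Harks \cite{Ha2} solved the affine polymatroid case exactly, and Hajiaghayi and Mahdavi \cite{HM} gave a high-precision algorithm for a Cournot counterpart of parallel arcs with polynomial data. These results do not cover series-parallel networks, where equilibria need not even be unique (Bhaskar, Fleischer, Hoy and Huang \cite{BFHH}).

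Harks \cite{Ha1} characterized the costs for which the equilibrium problem is always a monotone variational inequality. For arbitrarily many players, his condition admits cubic monomials but not the quartic ones common in traffic models. He described the computational picture for nonlinear polynomial costs as incomplete.

Klimm and Warode \cite{KW} proved PPAD-completeness in general networks with player-specific affine costs. The hardness results of \cite{HM} also use player-specific data. To our knowledge, for series-parallel networks with common costs outside the monotone case, neither an approximation scheme nor a hardness result was known.

Wan \cite{Wan} studied games played by coalitions and individuals on parallel arcs. Her comparisons of equilibrium costs rest on the ordering of the coalitions' flows by size, which goes back to Orda, Rom and Shimkin \cite{ORS}. She also proved that, if some coalitions are fixed and the others vanish, the latter behave in the limit like individuals. She did not consider computation. Here the first idea is used to make the second one quantitative and uniform over all series-parallel networks, and this leads to the algorithm.

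\subsection{The model in brief}
There are $K$ coalitions and a possibly empty population of individuals, who all travel between the two terminals of a series-parallel network with $R$ arcs. The per-unit cost $c_r$ of arc $r$ is a convex increasing function of its load. Its curvature $xc_r''(x)/c_r'(x)$ is at most $d-1$, as for a polynomial of degree $d$ with nonnegative coefficients. A number $\Psi$ bounds the numerical data. At an $\eps$-equilibrium, no coalition can save more than a fraction $\eps$ of its cost, and neither can the individuals on average.

\subsection{Main results}
Three results are proven.
\begin{enumerate}
\item Keep the $2N$ largest coalitions and dissolve the others into individuals. Every equilibrium of the resulting game has the same aggregate flow as an $O(d^2/N)$-equilibrium of the original game, whatever the sizes and the network (Theorem~\ref{trunc}).
\item An $\eps$-equilibrium can be computed in time $(Rd\eps^{-1}\log\Psi)^{O(1+\min\{K,\,d^2/\eps\})}$, times a polynomial in the input length (Theorem~\ref{ptas}).
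\item Computing an $\eps$-equilibrium is PPAD-hard when $d$ is a suitable constant and $K$, $\Psi$ and $1/\eps$ are polynomial in $R$ (Theorem~\ref{hard}).
\end{enumerate}
Thus, for every sufficiently large fixed $d$, the problem has a polynomial-time approximation scheme, but no fully polynomial one unless PPAD is solvable in polynomial time.

\subsection{Plan of the paper}
Section~\ref{s2} sets up the model. Section~\ref{s3} derives the ordering of the flows and two consequences of it. Sections~\ref{s4}, \ref{s5} and~\ref{s6} prove the three results in turn. Section~\ref{s7} lists the questions left open.

\section{The model and its approximate equilibria}\label{s2}
\subsection{Setting and notation}
\paragraph{Network.}
A series-parallel network is a single arc, or the series or parallel composition of two series-parallel networks. Its binary decomposition tree can be found in linear time \cite{VTL}. The $2R-1$ nodes of this tree are called \emph{subnetworks}. Paths always join the origin to the destination. A \emph{flow of weight $t$} is a vector of arc loads obtained by spreading a mass $t$ over paths. The network is acyclic, so every flow can be written using at most $R$ paths.

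\paragraph{Players and profiles.}
In the game $\Gamma$, the coalitions have weights $T^1\ge\dots\ge T^K>0$, and the individuals have total weight $T^0\ge0$. The index $0$ is dropped when $T^0=0$. Put $T=\sum_kT^k$. A \emph{profile} $\x=(\x^0,\dots,\x^K)$ consists of flows $\x^k$ of weights $T^k$. Its aggregate flow is given by $x_r=\sum_kx^k_r$.

\paragraph{Costs.}
The cost to $k$ is $u^k(\x)=\sum_rx_r^kc_r(x_r)$. The marginal costs are
\[
\hat c^0_r(\x)=c_r(x_r),\qquad \hat c^k_r(\x)=c_r(x_r)+x^k_rc_r'(x_r)\quad(k\ge1).
\]
The functions $c_r$ and $c_r'$ can be evaluated exactly at rational points in polynomial time.

\begin{assumption}\label{A}
An integer $d\ge1$ and a number $\Psi\ge2$ are given with the game, and:

(i) each $c_r$ is convex and continuously differentiable on $[0,\infty)$, with $c_r'(\lambda x)\le\lambda^{d-1}c_r'(x)$ for all $x\ge0$ and $\lambda\ge1$;

(ii) on $[0,T]$, the functions $c_r$ and $c'_r$ take values in $[1/\Psi,\Psi]$, and $c_r'$ is $\Psi$-Lipschitz;

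(iii) the nonzero weights and $T$ are rational numbers in $[1/\Psi,\Psi]$.
\end{assumption}

Integrating (i) gives
\begin{equation}\label{elast}
c_r(\lambda x)\le\lambda^dc_r(x),\qquad xc'_r(x)\le d\,c_r(x).
\end{equation}

\subsection{Approximate equilibria and marginal costs}
Let $L^k(\x)$ be the length of a shortest path for the arc lengths $\hat c^k_r(\x)$, and let $E^k(\x)=\sum_rx^k_r\hat c_r^k(\x)$. One always has $E^k\ge T^kL^k$.

\begin{definition}
A profile $\x$ is an \emph{$\eps$-equilibrium} if $T^0L^0(\x)\ge(1-\eps)u^0(\x)$, and if
\[
u^k(\y^k,\x^{-k})\ge(1-\eps)\,u^k(\x)
\]
for every coalition $k$ and every flow $\y^k$ of weight $T^k$. For $\eps=0$, it is a \emph{composite equilibrium} (CE). The profile is \emph{$\rho$-tight} if $E^k(\x)\le(1+\rho)T^kL^k(\x)$ for all $k\ge0$.
\end{definition}

A CE exists (Harker \cite{Har}). When $T^0=0$, it is a Nash equilibrium.

\begin{proposition}\label{char}
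A profile is a CE if, and only if, it is $0$-tight. Every $\rho$-tight profile is a $(d+1)\rho$-equilibrium.
\end{proposition}
\begin{proof}
For $k\ge1$, the function $u^k$ is convex in $\x^k$, with gradient $\hat c^k(\x)$. The minimum of $\langle\hat c^k(\x),\y^k\rangle$ over flows of weight $T^k$ is $T^kL^k$. The first claim is therefore the first-order optimality condition.

If $\x$ is $\rho$-tight, convexity shows that a deviation saves at most $E^k-T^kL^k\le\rho E^k$. By \eqref{elast}, $E^k\le(d+1)u^k$. For the individuals, use $E^0=u^0$.
\end{proof}

\begin{remark}\label{poly}
Nonzero polynomials of degree at most $d$ with nonnegative rational coefficients satisfy (i), but possibly not the lower bounds in (ii). This is harmless. Each $k$ sends at least $T^k/R$ along some path, so all the $u^k(\x)$ exceed a number $\mu>0$ of polynomial bit length. Add $\rho(1+x)$ to every cost, where $\rho RT(1+T)=\eps\mu$. Then Assumption~\ref{A} holds with $\log\Psi$ polynomial in the input length. Every quantity in the definition of an $\eps$-equilibrium rises by at most $\eps\mu$. Hence an $\eps$-equilibrium of the new game is a $2\eps$-equilibrium of the old one.
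\end{remark}

\section{The ordering of the coalitions' flows}\label{s3}
Consider continuous strictly increasing arc costs $\ell_r$. The \emph{Wardrop flow} $\w(t)$ is the flow of weight $t$ that uses only shortest paths for the lengths $\ell_r(w_r(t))$. It exists and is unique, being the minimizer of $\sum_r\int_0^{w_r}\ell_r$ \cite{BMW}.

The first lemma is a well-known property of series-parallel networks.

\begin{lemma}\label{mono}
If $t\le t'$, then $w_r(t)\le w_r(t')$ for every arc $r$.
\end{lemma}
\begin{proof}
In a network where the lemma holds, the shortest path length $\lambda(t)$ at $\w(t)$ is strictly increasing. Indeed, if $t<t'$, then $\w(t')-\w(t)$ is a nonzero flow, so it is positive along some path. That path has length $\lambda(t')$ at $\w(t')$, and a strictly smaller length at $\w(t)$.

Now argue by induction on the network. A Wardrop flow restricts to a Wardrop flow of each component, so only a parallel composition needs an argument. Let $t=t_1+t_2$ and $t'=t_1'+t_2'$ be the splits between the components. If $t_1'<t_1$, then $t_2'>t_2$, so that $t_1>0$ and $t'_2>0$. Hence
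\[
\lambda_1(t_1)>\lambda_1(t_1')\ge\lambda_2(t_2')>\lambda_2(t_2)\ge\lambda_1(t_1),
\]
which is impossible. Thus $t_1\le t_1'$ and, likewise, $t_2\le t_2'$.
\end{proof}

Consequently, the effect of a coalition on its own marginal cost is bounded in terms of its rank alone.

\begin{lemma}\label{nest}
At a CE, $x^1_r\ge\dots\ge x_r^K$ for every arc $r$. Moreover, $x^k_rc_r'(x_r)\le\frac dk\,c_r(x_r)$ for every coalition $k$.
\end{lemma}
\begin{proof}
By Proposition~\ref{char}, $\x^k$ is the Wardrop flow of weight $T^k$ for the costs $t\mapsto c_r(x_r)+tc_r'(x_r)$. These costs do not depend on $k$, so Lemma~\ref{mono} gives the ordering. Therefore $x^k_r\le x_r/k$, and \eqref{elast} gives the second claim.
\end{proof}

For affine costs, the ordering lets one split the game into $K$ separate Wardrop problems. Define
\begin{equation}\label{modes}
\omega_k=\frac1{k(k+1)},\qquad Z_k=kT^k+\sum_{l\ge k}T^l\qquad(1\le k\le K).
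\end{equation}
With $Z_{K+1}=T^{K+1}=0$, one has $Z_k-Z_{k+1}=(k+1)(T^k-T^{k+1})$. Hence \eqref{modes} is a bijection from the sequences $T^1\ge\dots\ge T^K>0$ to the sequences $Z_1\ge\dots\ge Z_K>0$.

\begin{lemma}\label{affine}
Suppose that $T^0=0$ and that the costs $\ell_r$ are affine with positive slopes. Then the game has a $0$-tight profile whose aggregate flow is $\sum_k\omega_k\w(Z_k)$.
\end{lemma}
\begin{proof}
Put $\z^k=\w(Z_k)$ and $\x^k=\sum_{j=k}^K(\z^j-\z^{j+1})/(j+1)$. By Lemma~\ref{mono}, $\x^k$ is a flow, and its weight is $T^k$. The aggregate flow is
\[
x_r=\sum_j\frac j{j+1}\,(z_r^j-z_r^{j+1})=\sum_j\omega_jz^j_r .
\]
Moreover,
\[
x_r+x^k_r=\sum_{j<k}\omega_jz^j_r+\frac1k\,z^k_r .
\]
Indeed, both sides equal $z^1_r$ for $k=1$, and both drop by $(z^k_r-z_r^{k+1})/(k+1)$ from $k$ to $k+1$.

The coefficients on the right sum to $1$. So the marginal cost $\ell_r(x_r+x_r^k)$ of coalition $k$ is a convex combination of $\ell_r(z^1_r),\dots,\ell_r(z^k_r)$, with coefficients independent of $r$. A path used by $\x^k$ is used by $\z^k$, hence by all of $\z^1,\dots,\z^k$. It is shortest for each of these $k$ systems of lengths, and therefore for their combination.
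\end{proof}

\begin{remark}
The ordering in Lemma~\ref{nest} is proven for parallel arcs in \cite{ORS} and \cite[Lemma 3.3]{Wan}. In series-parallel networks it is the nesting property of \cite{BFHH,BFH}. Lemma~\ref{affine} is a closed formula in the spirit of Huang's construction \cite{Hu}. The contribution of this paper is the use made of these facts below.
\end{remark}

\section{Replacing the smaller coalitions by individuals}\label{s4}
Fix an integer $N\ge14d$, and put $\theta=d/N$ and $n=\min\{K,2N\}$. The \emph{truncated game} $\Gamma_N$ keeps the coalitions $1,\dots,n$ and turns the members of the other coalitions into individuals.

\begin{definition}
A profile $\x$ of $\Gamma_N$ is \emph{acceptable} if it is $\theta$-tight and
\begin{equation}\label{share}
x^k_rc_r'(x_r)\le2\theta\,c_r(x_r)\qquad\text{for all $r$ and all $k$ with }N<k\le n.
\end{equation}
\end{definition}

By Proposition~\ref{char} and Lemma~\ref{nest}, every CE of $\Gamma_N$ is acceptable.

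To return to $\Gamma$, it is not enough to share $\x^0$ proportionally among the dissolved coalitions. One of them may own half of $\x^0$, and $\x^0$ may make up most of the load of an arc. We first dilute $\x^0$ with flow taken from the coalitions $N+1,\dots,2N$.

\begin{theorem}[Truncation]\label{trunc}
From an acceptable profile $\x$ of $\Gamma_N$, one can compute in polynomial time a $7\theta$-tight profile $\y$ of $\Gamma$ with the same aggregate flow. In particular, $\y$ is a $(14d^2/N)$-equilibrium of $\Gamma$.
\end{theorem}
\begin{proof}
If $K\le2N$, take $\y=\x$. Otherwise, put $\tau=T^{2N}$ and form the pool
\[
\f=\x^0+\sum_{k=N+1}^{2N}\frac\tau{T^k}\,\x^k,\qquad\text{of weight}\quad S=T^0+\sum_{k>2N}T^k+N\tau .
\]
Define
\[
\y^k=\begin{cases}
\x^k,&1\le k\le N,\\
(1-\tau/T^k)\,\x^k+(\tau/S)\,\f,&N<k\le2N,\\
(T^k/S)\,\f,&k=0\text{ or }k>2N.
\end{cases}
\]
Each $\y^k$ is a flow of weight $T^k$. The whole pool is handed out, so $y_r=x_r$ for all $r$. The marginal costs of coalitions $1,\dots,N$ are unchanged, and their tightness conditions still hold.

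Call a flow $\z$ of weight $t$ \emph{cheap} if
\[
\sum_rz_rc_r(x_r)\le(1+\theta)(1+2\theta)\,t\,L^0(\x).
\]
The flow $\x^0$ is cheap by tightness. For $N<k\le2N$, \eqref{share} gives $L^k(\x)\le(1+2\theta)L^0(\x)$, so $\x^k$ is cheap as well. Nonnegative combinations of cheap flows are cheap. Hence $\y^0$ and all the $\y^k$ with $k>N$ are cheap. This gives the condition for the individuals.

Let $k>N$. Coalition $k$ receives at most a fraction $\tau/S\le1/N$ of the pool, and $f_r\le x_r$. By \eqref{share} and \eqref{elast},
\[
y^k_rc_r'(x_r)\le2\theta c_r(x_r)+\frac{x_rc_r'(x_r)}N\le3\theta c_r(x_r).
\]
Since $L^0(\x)\le L^k(\y)$ and $\theta\le1/14$, it follows that
\[
E^k(\y)\le(1+3\theta)(1+\theta)(1+2\theta)\,T^kL^0(\x)\le(1+7\theta)\,T^kL^k(\y).
\]
The last claim follows from Proposition~\ref{char}.
\end{proof}

\begin{remark}
The limit theorems of Haurie and Marcotte \cite{HaM}, Wan \cite[Theorem 6.1]{Wan}, and Jacquot and Wan \cite{JW} fix the network and let the sizes vanish. In Theorem~\ref{trunc}, the number of coalitions to keep depends only on $d$ and on the accuracy. The algorithm needs this independence from the network.
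\end{remark}

\section{An approximation scheme}\label{s5}
The truncated game has a bounded number of coalitions, so it can be solved by dynamic programming along the decomposition tree.

\begin{theorem}[Approximation scheme]\label{ptas}
Under Assumption~\ref{A}, for every $\eps\in(0,1/2]$, an $\eps$-equilibrium of $\Gamma$ can be computed deterministically in time
\[
(Rd\eps^{-1}\log\Psi)^{O(1+\min\{K,\;d^2/\eps\})},
\]
multiplied by a fixed polynomial in the input length.
\end{theorem}
\begin{proof}
Take $N=\lceil14d^2/\eps\rceil$. By Theorem~\ref{trunc}, it suffices to find an acceptable profile of $\Gamma_N$. In this proof, $k$ ranges over $0,\dots,n$, and $T^0$ is the weight of the individuals in $\Gamma_N$. Set
\[
\delta=\frac1{CRN},\qquad \xi=\frac{\delta}{5(n+1)R^2\Psi^5},
\]
where $C$ is a large absolute constant. Notice that $dR\delta=\theta/C$. The constants hidden in $O(\theta/C)$ below are absolute and independent of $C$.

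The \emph{grid} consists of $0$ and the integer powers of $1+\delta$. Let $[t]$ be the largest grid point not exceeding $t$. A value is \emph{allowed} for $k$ if it is $0$ or a grid point in $[\xi/2,T^k]$. Write $a\approx b$ if $a\le(1+\delta)b$ and $b\le(1+\delta)a$. The proof has five steps.

(a) \emph{The algorithm.} A label of a subnetwork is a family $(f^k,l^k,e^k)_k$ of grid points, with each $f^k$ allowed. The three entries estimate the weight, the shortest marginal path length and the total marginal cost of $k$ in the subnetwork. All the labels are generated from the leaves upward, as follows.
\begin{itemize}
\item \emph{Arc $r$.} Take any allowed values $f^k$, with sum $f$, such that $f^kc_r'(f)\le\frac32\theta c_r(f)$ for $N<k\le n$. With $\hat c^k_r$ computed from these values, put $l^k=[\hat c^k_r]$ and $e^k=[f^k\hat c^k_r]$.
\item \emph{Series composition.} Take labels of the two components with $f_1^k=f_2^k$ for all $k$. Put $f^k=f_1^k$, $l^k=[l_1^k+l^k_2]$ and $e^k=[e_1^k+e_2^k]$.
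\item \emph{Parallel composition.} Take any labels of the two components, and any allowed $f^k\approx f_1^k+f_2^k$. Put $l^k=\min\{l^k_1,l^k_2\}$ and $e^k=[e^k_1+e^k_2]$.
\end{itemize}
One derivation is stored for each label. A label of the whole network is \emph{accepted} if $f^k\approx T^k$ and $e^k\le(1+\theta/2)T^kl^k$ for all $k$.

(b) \emph{Accuracy of the labels.} Suppose that a label of the whole network is derived from arc values $f^k_r$, with sums $f_r$. Let $\x$ be a profile such that every $x^k_r$ is within a factor $(1+\delta)^R$ of $f^k_r$. By Assumption~\ref{A}(i) and \eqref{elast}, $c_r(x_r)$ and $c_r'(x_r)$ are within a factor $(1+\delta)^{dR}$ of $c_r(f_r)$ and $c'_r(f_r)$.

The numbers $L^k(\x)$ and $E^k(\x)$ obey the same recursions as $l^k$ and $e^k$, without rounding. These recursions involve only sums and minima of nonnegative terms. There are at most $R$ roundings from a leaf to the root. Hence $L^k(\x)$ and $E^k(\x)$ are within a factor $1+O(\theta/C)$ of the entries $l^k$ and $e^k$ at the root.

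(c) \emph{An accepted label gives an acceptable profile.} Send the weight $T^k$ down the stored derivation. At a series composition, pass it to both components. At a parallel composition, split it in the proportion $f^k_1:f^k_2$. A subnetwork with $f^k=0$ receives nothing, so this is well defined, and it produces a profile $\x$.

The ratio between the weight received and $f^k$ is within a factor $1+\delta$ of $1$ at the root. It changes by a factor at most $1+\delta$ at each parallel composition. So (b) applies, and $\x$ is $(\theta/2+O(\theta/C))$-tight. It also satisfies \eqref{share} with $\frac32\theta(1+O(\theta/C))$ in place of $2\theta$. For $C$ large, $\x$ is acceptable.

(d) \emph{Some label is accepted.} Start from a CE of $\Gamma_N$, and write the flow of each $k$ using at most $R$ paths. The heaviest of these carries at least $1/(R\Psi)\ge\xi$. Move onto it the mass of every path carrying less than $\xi$. Call the resulting profile $\x$.

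Every $x^k_r$ and every $x_r$ has changed by at most $\Delta=(n+1)R\xi$. Hence $c_r(x_r)$, $x^k_rc'_r(x_r)$ and $\hat c^k_r$ have changed by at most $3\Psi^2\Delta\le\delta/\Psi$. Also, $E^k$ has changed by at most $5R\Psi^3\Delta=\delta/\Psi^2$. Recall that $c_r\ge1/\Psi$ and $E^k\ge1/\Psi^2$. Therefore $\x$ is $O(\delta)$-tight and, by Lemma~\ref{nest},
\[
x^k_rc_r'(x_r)\le(\theta+O(\delta))\,c_r(x_r)\qquad(N<k\le n).
\]

The weight $t$ that $\x^k$ sends through a subnetwork is either $0$ or at least $\xi$, so $f^k=[t]$ is allowed. These values obey the series and parallel rules, and $f^k\approx T^k$ at the root. By the estimates in (b), they pass the tests at the arcs and at the root when $C$ is large.

(e) \emph{Running time.} The nonzero entries of the labels lie between $\xi/(4\Psi)$ and $2R\Psi^3$. Each entry thus takes $O(\delta^{-1}\log(RN\Psi))$ values, of bit length polynomial in $R$, $N$ and $\log\Psi$. A subnetwork has $(RN\log\Psi)^{O(n+1)}$ labels. They are found by examining all the pairs of labels of its components.
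\end{proof}

\begin{remark}
By Remark~\ref{poly}, the scheme applies to polynomials of any fixed degree with nonnegative coefficients given in binary. Computing equilibria by passing discretized tables along a tree is an idea of Kearns, Littman and Singh \cite{KLS}. Applied directly here, it takes time exponential in $K$. Theorem~\ref{trunc} removes that dependence.
\end{remark}

\section{Hardness of inverse-polynomial accuracy}\label{s6}
This section shows that the exponent in Theorem~\ref{ptas} cannot be made independent of $\eps$, unless PPAD is solvable in polynomial time.

\begin{theorem}[Hardness]\label{hard}
There is a constant $d_0$ such that computing an $\eps$-equilibrium is PPAD-hard for games in series-parallel networks with $T^0=0$ that satisfy Assumption~\ref{A} with $d=d_0$. This holds even if $K$, $\Psi$ and $1/\eps$ are bounded by a polynomial in $R$, and every cost is affine or piecewise quadratic with three pieces.
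\end{theorem}

The reduction starts from the following problem.

\begin{lemma}\label{source}
Given a rational matrix $A\in[0,1]^{m\times m}$, it is PPAD-hard to find a probability vector $\pi$ such that
\begin{equation}\label{wsne}
\pi_p>0\quad\Longrightarrow\quad(A\pi)_p\le\min_q(A\pi)_q+m^{-2}.
\end{equation}
\end{lemma}
\begin{proof}
Chen, Deng and Teng \cite{CDT} proved that it is PPAD-hard to find an additive $1/n$-equilibrium of an $n\times n$ bimatrix game with payoffs in $[0,1]$. We use the standard symmetrization. Apply $t\mapsto(1+t)/2$ to the payoffs to get matrices $B_1$ and $B_2$. Put $m=2n$, and let $A$ be the all-ones matrix minus the payoff matrix $\bigl(\begin{smallmatrix}0&B_1\\B_2^\top&0\end{smallmatrix}\bigr)$.

Let $\pi$ satisfy \eqref{wsne}, with $n\ge4$. One of its two blocks has mass at least $1/2$, so the strategies of the other block earn at least $1/4$. The strategies played in the heavier block then earn at least $1/8$. This forces the other block to have mass at least $1/8$. After normalization, the two blocks form a $16m^{-2}$-equilibrium of the bimatrix game, and $16m^{-2}\le1/n$.
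\end{proof}

The network will contain one \emph{gadget} for each row of $A$. The $19$ largest coalitions put each gadget in a degenerate state, where its equilibrium can slide freely in one direction. The gadgets are weakly coupled through a bypass, and the remaining coalitions write $A$ into this coupling.

From now on, $m$ exceeds a large constant, since smaller instances can be solved directly. The constants in $O(\cdot)$ are absolute.

\subsection{An affine game}
\paragraph{Parameters.}
Put
\[
K=m+20,\qquad\gamma=m^{-14},\qquad\kappa=m^{-27},\qquad\alpha=\tfrac{449}{450},\qquad\beta=\tfrac{16}{25}\alpha .
\]
For $1\le j\le m+1$, let $k(j)=K+1-j$. These are the indices $K,\dots,20$. For $1\le p\le m$, set
\[
a_{pj}=\frac{m^{-4}A_{pj}}{\omega_{k(j)}}\quad(j\le m),\qquad a_{p,m+1}=-\frac{m^{-4}\sum_{j\le m}A_{pj}}{\omega_{20}} .
\]
On $\mathbb R^3$, consider the linear forms $U(\nu)=\nu_1+\alpha\nu_2$ and $V(\nu)=-16\nu_1-15\beta\nu_2$, and the point $\nu^\circ=(\frac13,\frac13,\frac13)$. Since $16\alpha\ne15\beta$, there is a unique vector $\nu_{pj}$ with coordinate sum $1$ such that
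\begin{equation}\label{nu}
U(\nu_{pj})=U(\nu^\circ)+a_{pj},\qquad V(\nu_{pj})=V(\nu^\circ)+m^{-4}\mathbf 1_{j=p}.
\end{equation}
It satisfies $\nu_{pj}=\nu^\circ+O(m^{-2})$.

Define a step function $g_p=(g_{p1},g_{p2},g_{p3})$ on $[0,\infty)$. With $j=\min\{\lfloor v\rfloor+1,m+1\}$, put
\[
g_p(v)=\gamma j\,\nu_{pj}+\begin{cases}
(0,0,0),&v<m+1,\\
(4,0,1),&m+1\le v<m+5,\\
(4,15,1),&m+5\le v<m+7,\\
(24,15,1),&m+7\le v.
\end{cases}
\]
Each coordinate is positive, nondecreasing and less than $25$. Its jumps occur at integers and have size at least $\gamma/4$, where the initial value counts as a jump at $0$. The coordinate sum $|g(v)|$ does not depend on $p$.

\paragraph{Branches.}
For $i\in\{1,2,3\}$, let
\[
z_{pi}(v)=\int_0^vg_{pi},\qquad \psi(v)=v-\frac{z_{pi}(v)}{50},\qquad g^*=\frac{g_{pi}}{1-g_{pi}/50}.
\]
Branch $(p,i)$ consists of a \emph{main arc} of cost $1+x/50$, in series with a bundle of parallel arcs. The main arc is also denoted by $(p,i)$. For each point $b$ at which $g^*$ has a jump, of size $\Delta_b$, the bundle has one arc of cost $1+\psi(b)+x/\Delta_b$.

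Put the load $\Delta_b(\psi(v)-\psi(b))^+$ on this arc. The sum of these loads has derivative $g^*\psi'=g_{pi}$ in $v$, so it equals $z_{pi}(v)$. Hence this is the Wardrop flow of weight $z_{pi}(v)$ in the branch, and its paths cost $2+v$. As long as the set of used arcs is unchanged, the branch acts as a single affine arc of slope $1/g_{pi}(v)$.

\paragraph{Network and weights.}
Gadget $p$ is the parallel composition of its three branches. The $m$ gadgets are placed in series. This chain is placed in parallel with two \emph{bypass arcs}, of costs
\[
2m+x/\kappa\qquad\text{and}\qquad m(m+9)+x/(2\kappa).
\]
The network has $\Theta(m^2)$ arcs. Denote the affine costs by $\ell_r$. Define the levels
\[
v_1=m+7+\gamma,\quad v_2=v_3=m+5+\gamma,\quad v_4=\dots=v_{19}=m+1+\gamma,\quad v_{k(j)}=j-\tfrac12,
\]
and the numbers
\[
Z_k=\int_0^{v_k}|g|+\kappa mv_k+2\kappa m(v_k-m-7)^+ .
\]
These are positive and nonincreasing in $k$, so \eqref{modes} determines the weights $T^k$. One has $T\le Z_1=O(1)$ and $T^K\ge\gamma/(2K+2)$.

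The Wardrop flow $\bar\z^k$ of weight $Z_k$ sends $z_{pi}(v_k)$ through branch $(p,i)$, and its paths cost $m(2+v_k)$. Every level is at distance at least $\gamma$ from the integers, and $\psi'\ge1/2$. This gives the following margins.
\begin{quote}
(M) At $\bar\z^k$, every used arc carries at least $\kappa\gamma$. Every unused arc costs at least $\gamma/2$ more than some used arc with the same endpoints.
\end{quote}
The used bypass arcs act as a single arc of slope $1/(\kappa\Lambda_k)$, where $\Lambda_1=3$ and $\Lambda_k=1$ for $k>1$.

\paragraph{Response matrices.}
Put $\bar x_r=\sum_k\omega_k\bar z_r^k$, and
\[
g^k_{pi}=g_{pi}(v_k),\qquad\sigma^k_{pi}=\frac{g^k_{pi}}{|g(v_k)|},\qquad\zeta^k_{pi}=\bar z^k_{pi}-\bar x_{pi}.
\]
Up to errors $O(\gamma m^2)=O(m^{-12})$, one has $(\bar x_{p1},\bar x_{p2})=(16,15)$ and the following table.
\[
\begin{array}{c|c|c|c|c}
k&\sum\omega_k&g^k_p&(\bar z^k_{p1},\bar z^k_{p2})&(\zeta^k_{p1},\zeta^k_{p2})\\\hline
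1&1/2&(24,15,1)&(24,30)&(8,15)\\
2,3&1/4&(4,15,1)&(16,0)&(0,-15)\\
4,\dots,19&1/5&(4,0,1)&(0,0)&(-16,-15)\\
20,\dots,K&<1/20&(0,0,0)&(0,0)&(-16,-15)
\end{array}
\]
For $i,i'\in\{1,2\}$, define
\[
M^p_{ii'}=\sum_k\omega_k\,g^k_{pi}\,(\mathbf 1_{i=i'}-\sigma^k_{pi'})\,\zeta^k_{pi'} .
\]
By the table, up to $O(m^{-12})$, the matrix $M^p$ equals
\[
\frac12\begin{pmatrix}76.8&-135\\-72&140.625\end{pmatrix}
+\frac14\begin{pmatrix}0&45\\0&-56.25\end{pmatrix}
+\frac15\begin{pmatrix}-12.8&0\\0&0\end{pmatrix}
=\begin{pmatrix}35.84&-56.25\\-36&56.25\end{pmatrix}.
\]
Its determinant is negative, so it can be made singular by adding a positive diagonal matrix. To do so, set
\[
t_{p2}=\frac{56.25}{449},\qquad
\alpha_p=\frac{-M^p_{12}}{M^p_{22}+t_{p2}},\qquad
\beta_p=\frac{-M^p_{21}}{M^p_{22}+t_{p2}},\qquad
t_{p1}=-M^p_{11}-\alpha_pM^p_{21}.
\]
Then $(\alpha_p,\beta_p,t_{p1})=(\alpha,\beta,0.08)+O(m^{-12})$, and the following identity is exact:
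\begin{equation}\label{kernel}
(1,\alpha_p)\,M^p=-(t_{p1},\ \alpha_pt_{p2}).
\end{equation}
Finally, put
\[
U^k_p=\sigma^k_{p1}+\alpha_p\sigma^k_{p2},\qquad V^k_p=\sigma^k_{p1}\zeta^k_{p1}+\beta_p\sigma^k_{p2}\zeta^k_{p2}.
\]

The next lemma recovers $A$ from these numbers.

\begin{lemma}\label{coupling}
There is a matrix $P$ with entries in $[4,21]$, of the form $P_{pq}=Q_q+m^{-8}A_{pq}$, such that
\[
\sum_k\omega_k\Lambda_kU_p^kV_q^k=P_{pq}+O(m^{-12}).
\]
\end{lemma}
\begin{proof}
Up to $O(m^{-12})$, the terms with $k\le19$ do not depend on $p$ or $q$. For $k=k(j)$, one has $\sigma^k_p=\nu_{pj}$. So, up to the same error, the other terms sum to $\sum_j\omega_{k(j)}U(\nu_{pj})V(\nu_{qj})$. By \eqref{nu} and the identity $\sum_j\omega_{k(j)}a_{pj}=0$, this sum equals
\[
U(\nu^\circ)\sum_j\omega_{k(j)}V(\nu_{qj})+m^{-8}A_{pq}.
\]
This gives the form of $P$.

For the bounds, the term $k=1$ is $\frac32(0.6+0.375\alpha)(4.8+3.6\alpha)+o(1)$, which lies in $[12.2,12.3]$. The other terms have $|U^k_pV^k_q|\le16+o(1)$, and their coefficients sum to less than $1/2$.
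\end{proof}

\subsection{The perturbed game and its equilibria}
Let $\eta=m^{-a}$ and $\eps=\eta^8$, where $a$ is a large constant to be chosen. The notation $O^*(\cdot)$ hides a fixed power of $m$ whose exponent does not depend on $a$.

Let $\Pi_I$ be the projection onto an interval $I$, and define
\[
S_{p1}(x)=\Pi_{[0,1]}\Bigl(\frac{x-\bar x_{p1}+\eta\kappa}{\eta\,t_{p1}}\Bigr),\qquad
S_{p2}(x)=\Pi_{[-1,1]}\Bigl(\frac{x-\bar x_{p2}}{\eta\,t_{p2}}\Bigr).
\]
In the game $\Gamma_A$, the main arcs $(p,1)$ and $(p,2)$ have the costs
\[
c_{pi}(x)=1+\frac x{50}+\eta\int_{\bar x_{pi}}^xS_{pi}.
\]
All the other arcs keep their affine costs.

The derivative $c'_{pi}$ is nondecreasing, at least $1/100$, $13$-Lipschitz, and constant for $x\ge17$. Hence $xc_{pi}''/c'_{pi}\le22100$ almost everywhere. So Assumption~\ref{A} holds with $d_0=22101$ and $\Psi=O^*(1)$. All the data are rational and computable from $A$ in polynomial time.

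Fix an $\eps$-equilibrium $\x$ of $\Gamma_A$. For $i\in\{1,2\}$, write
\[
s_{pi}=S_{pi}(x_{pi}),\qquad \xi_{pi}=(x_{pi}-\bar x_{pi})/\eta .
\]
These numbers nearly satisfy a linear system.

\begin{lemma}\label{response}
If $a$ is large enough, then for all $p$ and $i\in\{1,2\}$,
\begin{equation}\label{lin}
\xi_{pi}=-\sum_{i'=1}^2M^p_{ii'}s_{pi'}-\kappa\sum_k\omega_k\Lambda'_k\,\sigma^k_{pi}\sum_{q=1}^m\sum_{i'=1}^2\sigma^k_{qi'}\zeta^k_{qi'}s_{qi'}+O^*(\eta),
\end{equation}
where $\Lambda'_k=\Lambda_k\big/\bigl(1+m\kappa\Lambda_k/|g(v_k)|\bigr)=\Lambda_k+O(m^{-12})$.
\end{lemma}
\begin{proof}
(a) \emph{The tangent game.} Replace each $c_r$ by its tangent $\tilde\ell_r$ at $x_r$. This does not change the marginal costs at $\x$. Let $\z^k$ be the Wardrop flow of weight $Z_k$ for the costs $\tilde\ell_r$. By Lemma~\ref{affine}, the tangent game has a $0$-tight profile $\y$ with $y_r=\sum_k\omega_kz^k_r$.

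In $\Gamma_A$, the cost $u^k$ is $O^*(1)$, and so is the Lipschitz constant of its gradient. Testing the deviation $\x^k+\sqrt\eps\,(\y^k-\x^k)$ therefore gives
\[
\langle\hat c^k(\x),\x^k-\y^k\rangle\le O^*(\sqrt\eps).
\]
Add the first-order condition for $\y^k$ in the tangent game, tested at $\x^k$, and sum over $k$. One obtains
\[
\sum_rc_r'(x_r)\Bigl[(x_r-y_r)^2+\sum_k(x^k_r-y^k_r)^2\Bigr]\le O^*(\eta^4).
\]
Since $c_r'\ge1/\Psi$,
\begin{equation}\label{avg}
x_r=\sum_k\omega_kz^k_r+O^*(\eta^2).
\end{equation}

(b) \emph{Closeness to the affine game.} Put $h^k_r=\tilde\ell_r(z^k_r)-\ell_r(z^k_r)$. This vanishes except on the perturbed arcs, where
\[
h^k_{pi}=\eta\int_{\bar x_{pi}}^{x_{pi}}S_{pi}+\eta s_{pi}(z^k_{pi}-x_{pi})=O(\eta).
\]
The flow $\z^k$ is also the Wardrop flow for the costs $\ell_r+h^k_r$. Adding the first-order conditions for $\z^k$ and $\bar\z^k$ gives
\[
\sum_r\ell_r'\,(z^k_r-\bar z^k_r)^2\le-\sum_rh^k_r(z^k_r-\bar z^k_r).
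\]
Hence $z^k_r-\bar z^k_r=O^*(\eta)$ and, by \eqref{avg}, $x_r-\bar x_r=O^*(\eta)$. It follows that
\begin{equation}\label{toll}
h^k_{pi}=\eta\,s_{pi}\,\zeta^k_{pi}+O^*(\eta^2)\quad(i=1,2),\qquad h^k_{p3}=0.
\end{equation}
By (M), the flows $\z^k$ and $\bar\z^k$ use the same arcs when $a$ is large.

(c) \emph{Solving the Wardrop conditions.} Fix $k$ and omit it from the superscripts. Pass from $\bar\z^k$ with the costs $\ell_r$ to $\z^k$ with the costs $\ell_r+h_r$. Let $\Delta z_{pi}$ be the change in the load of branch $(p,i)$, $\Delta v_p$ the change in the cost of crossing gadget $p$, and $\Delta y$ the change in the load of the chain. All the branches and the first bypass arc are used, and the supports agree. Therefore
\[
\Delta z_{pi}=g_{pi}(\Delta v_p-h_{pi}),\qquad\sum_{i=1}^3\Delta z_{pi}=\Delta y=-\kappa\Lambda_k\sum_q\Delta v_q .
\]
Thus $\Delta v_p=\Delta y/|g(v_k)|+\sum_{i'}\sigma_{pi'}h_{pi'}$. Substituting this expression yields
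\[
\Delta y=-\kappa\Lambda_k'\sum_{q,i'}\sigma_{qi'}h_{qi'},\qquad
\Delta z_{pi}=\sigma_{pi}\,\Delta y-\sum_{i'}g_{pi}(\mathbf 1_{i=i'}-\sigma_{pi'})h_{pi'} .
\]
Insert \eqref{toll}, multiply by $\omega_k/\eta$, and sum over $k$. By \eqref{avg}, the result is \eqref{lin}. The estimate of $\Lambda_k'$ follows from $|g(v_k)|\ge\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hard}]
Choose $a$ so large that Lemma~\ref{response} applies and its error term is at most $\kappa m^{-11}$. We recover a solution of \eqref{wsne} from $\x$.

The second term on the right of \eqref{lin} is $O(\kappa m)$. For $i=2$, this gives
\[
\xi_{p2}=-M^p_{21}s_{p1}-M^p_{22}s_{p2}+O(\kappa m)=36s_{p1}-56.25s_{p2}+o(1).
\]
Recall that $s_{p1}\in[0,1]$. If $s_{p2}=\pm1$, then $\xi_{p2}$ and $s_{p2}$ have opposite signs, which contradicts the definition of $S_{p2}$. So $|s_{p2}|<1$, and consequently
\[
\xi_{p2}=t_{p2}s_{p2},\qquad s_{p2}=\beta_ps_{p1}+O(\kappa m).
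\]

Add $\alpha_p$ times the equation \eqref{lin} for $i=2$ to the one for $i=1$. By \eqref{kernel}, the terms $\alpha_pt_{p2}s_{p2}$ cancel. Write $s=(s_{p1})_p$. By Lemma~\ref{coupling}, what remains is
\begin{equation}\label{final}
\xi_{p1}+\kappa-t_{p1}s_{p1}=\kappa\bigl(1-(Ps)_p+O(m^{-11})\bigr).
\end{equation}
By the definition of $S_{p1}$, the left side is nonnegative if $s_{p1}>0$, and nonpositive if $s_{p1}<1$. In particular,
\[
s_{p1}>0\quad\Longrightarrow\quad(Ps)_p\le1+O(m^{-11}).
\]
The entries of $P$ are at least $4$, so this excludes $s_{p1}=1$. Then \eqref{final} gives
\[
(Ps)_q\ge1-O(m^{-11})\qquad\text{for all }q.
\]
The entries of $P$ are at most $21$, so $\sum_qs_{q1}\ge1/22$.

Put $\pi=s/\sum_qs_{q1}$. If $\pi_p>0$, then for every $q$,
\[
m^{-8}\bigl((A\pi)_p-(A\pi)_q\bigr)=(P\pi)_p-(P\pi)_q\le O(m^{-11}).
\]
For large $m$, this implies \eqref{wsne}. The vector $\pi$ is computed from $\x$ in polynomial time, so Lemma~\ref{source} concludes the proof.
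\end{proof}

\begin{remark}
In $\Gamma_A$, every $u^k$ lies between an inverse polynomial and a polynomial in $m$. The theorem therefore also holds for additive approximation. Hence the pseudo-polynomial tractability of parallel arcs \cite{HT} does not extend to series-parallel networks, unless PPAD is solvable in polynomial time. The negative determinant of $M^p$ is a local form of the failure of uniqueness found by Richman and Shimkin \cite{RS} and by Bhaskar, Fleischer, Hoy and Huang \cite{BFHH}.
\end{remark}

\section{Some remaining questions}\label{s7}
\subsection{Other classes of costs}
The hard instances have piecewise quadratic costs and a large constant $d_0$. They do not rule out a fully polynomial scheme for small $d$, or for polynomials with nonnegative coefficients. In the other direction, Theorem~\ref{trunc} uses the curvature bound, and we do not know whether a polynomial-time scheme exists without it.

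\subsection{Few coalitions}
For fixed $K$, the running time in Theorem~\ref{ptas} is polynomial in $1/\eps$. On parallel arcs, it can be made polynomial in $\log(1/\eps)$ \cite{BL}. Theorem~\ref{hard} does not decide whether this is possible in series-parallel networks, since its proof uses a growing number of coalitions.

\end{document}
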